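\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\renewcommand{\theequation}{$\sharp$\arabic{equation}}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{stp}[thm]{Setup}
\newtheorem{exa}[thm]{Example}
\newtheorem{pg}[thm]{}

\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\colim}{\operatorname{colim}}
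\newcommand{\EssIm}{\operatorname{Ess.Im}}
\newcommand{\fp}{\mathrm{fp}(\V)}
\newcommand{\Pres}{\mathrm{Pres}_\lambda(\V)}
\newcommand{\Cocont}{\lambda\text{-}\mathrm{Cocont}(\Pres,\V)}
\newcommand{\PureInj}{\mathrm{PureInj}_\otimes(\V_0)}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\AbsPure}{\mathrm{AbsPure}}

\begin{document}

\title{Short proofs of the tensor embedding theorems for a Grothendieck cosmos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Absolutely pure functor; cosmos; dualizable object; enriched functor;
envelope; exact category; pure injective object; tensor embedding.}
\subjclass[2010]{18D15, 18D20, 18E10, 18E15, 18G05}

\begin{abstract}
Holm and Odaba\c{s}{\i} proved that a Grothendieck cosmos $\V$ has geometrically
pure injective envelopes, and that the tensor embedding identifies $\V$, as an
exact category, with a category of $\lambda$-cocontinuous $\V$-functors. When
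$\V$ has dualizable generators and a finitely presentable unit, they showed that
the essential image consists of the absolutely pure functors, and that pure
injective objects correspond to injective functors. We give short and
self-contained proofs of all these results. The last two come from two facts:
pure subfunctors of tensor functors are tensor functors, and so are injective
functors. The argument uses neither character duality nor coherent functors, and
it also gives a version in which the unit need not be finitely presentable.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Gruson and Jensen \cite{GJ} turns the pure homological algebra of
modules over a ring $R$ into ordinary homological algebra. It concerns the fully
faithful functor
\begin{equation*}
  R\text{-Mod} \longrightarrow [\text{mod-}R,\Ab]_0
  \qquad\text{given by}\qquad
  M \longmapsto (-\otimes_R M)|_{\text{mod-}R}\;,
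\end{equation*}
where $\text{mod-}R$ is the category of finitely presentable right modules.
Under this functor, pure exact sequences correspond to exact sequences and pure
injective modules to injective functors; see \cite[Thm.~B.16]{JL} or
\cite{Herzog}.

Now let $(\V,\otimes,I,[-,-])$ be an \emph{abelian cosmos}, meaning a closed
symmetric monoidal category whose underlying category $\V_0$ is bicomplete and
abelian. Each small full $\V$-subcategory $\A$ with $I\in\A$ has a
\emph{tensor embedding}
\begin{equation*}
  \Theta\colon \V \longrightarrow [\A,\V]
  \qquad\text{given by}\qquad
  X \longmapsto (X\otimes-)|_{\A}\;.
\end{equation*}
We call the objects of its essential image, $\EssIm\Theta$, \emph{tensor
functors}. Two earlier treatments of this embedding are closest to ours.

\begin{itemize}
\item[($*$)] Holm and Odaba\c{s}{\i} \cite{HO} introduced $\Theta$ and proved
Theorems A--D below. Their proof of the culminating Theorem~D is built on the
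character duality $[-,E]$, where $E$ is an injective cogenerator. They describe
the pure injective objects as summands of products of objects $[B,E]$, construct
cogenerators of the functor category, prove an evaluation isomorphism, and show
that $\Theta$ preserves the relevant products. Absolutely pure functors are then
handled by dualizing and applying the Yoneda embedding.

\item[($**$)] Garkusha \cite[\S\S4--6]{Gar} extended the correspondence between
pure injectives and injectives to modules over enriched ringoids, again assuming
dualizable generators and a finitely presentable unit. He shows that the functor
category is locally coherent. He then identifies the tensor functors with the
right exact functors, and with those that are internally injective relative to
coherent objects, and deduces the correspondence.
\end{itemize}

The purpose of this paper is to prove Theorems A--D, at full strength, with less
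machinery. No result from \cite{HO} or \cite{Gar} is used; the standard facts
that we need are collected in Section~\ref{sec:prelim}.

Section~\ref{sec:purity} deals with the geometrically pure exact structure
$\E_\otimes$ on $\V_0$, which consists of the short exact sequences preserved by
all functors $-\otimes V$. The following is Theorem~\ref{thm:A}.

\begin{thmA}
If $\V_0$ has an injective cogenerator, then $(\V_0,\E_\otimes)$ has enough
injectives. If $\V_0$ is Grothendieck, then each of its objects has a
geometrically pure injective envelope.
\end{thmA}

For the first assertion we use the double dual, as do \cite{HZ} and \cite{HO}.
For the second, \cite{HO} states that the module theoretic proofs in
\cite[\S6.6]{EJ} carry over. We give a complete argument of a few paragraphs. It
combines two classical devices: passing to a maximal quotient, as in the
construction of pure injective hulls (cf.~Warfield \cite{War}), and a single
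transfinite iteration of the kind used by Enochs \cite{Eno}.

In Section~\ref{sec:adjoint} we compare $\E_\otimes$ with the exact structure
$\E_\star$ on $[\A,\V]_0$, which is defined in the same way by weighted
colimits. The outcome is Theorem~\ref{thm:B}:

\begin{thmB}
The $\V$-functor $\Theta$ is cocontinuous and fully faithful, its essential
image is closed under extensions, and it gives an equivalence of exact
categories $(\V_0,\E_\otimes)\simeq(\EssIm\Theta,\E_\star)$.
\end{thmB}

In Section~\ref{sec:Groth} we take $\A$ to be the category $\Pres$ of
$\lambda$-presentable objects. With $\E_{\mathrm{ab}}$ denoting the exact
structure inherited from the abelian category $[\A,\V]_0$,
Proposition~\ref{prp:base} and Theorem~\ref{thm:C} give:

\begin{thmC}
If $\V_0$ is Grothendieck, then $\V$ is a locally $\lambda$-presentable base for
some regular cardinal $\lambda$. For every such $\lambda$, the tensor functors
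on $\Pres$ are exactly the $\lambda$-cocontinuous $\V$-functors, and $\Theta$
gives an equivalence of exact categories
\begin{equation*}
  (\V_0,\E_\otimes)\,\simeq\,(\Cocont,\E_{\mathrm{ab}})\;.
\end{equation*}
\end{thmC}

Theorems B and C are largely formal, and our proofs of them are condensed
versions of those in \cite{HO}. The exception is the choice of $\lambda$, where
an argument of Kelly \cite[\S5]{Kel82}, see also \cite[\S2]{KL}, makes sharp
inequalities between cardinals unnecessary.

The main simplification is in Section~\ref{sec:dual}. There we prove the
following result, which is the full form of \cite[Thm.~6.13]{HO}. As usual,
$\fp$ denotes the category of finitely presentable objects.

\begin{thmD}
Suppose that $\V_0$ is Grothendieck and generated by a set of dualizable
objects, and that $I$ is finitely presentable. Then $\V$ is a locally finitely
presentable base, and $\Theta$ gives an equivalence of exact categories
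\begin{equation*}
  (\V_0,\E_\otimes)\,\simeq\,(\AbsPure([\fp,\V]_0),\E_{\mathrm{ab}})\;,
\end{equation*}
which restricts to an equivalence $\PureInj\simeq\Inj([\fp,\V]_0)$.
\end{thmD}

Once one embeds a functor into an injective one, Theorem~D follows in a few
lines from two statements.
\begin{itemize}
\item \emph{A $\star$-pure subfunctor of a tensor functor is a tensor functor}
(Proposition~\ref{prp:closure}). This holds for every abelian cosmos and every
$\A$. It is proved by testing purity against explicit weights, and it replaces
the duality argument in ($*$). We know of no earlier source for it in this
generality.
\item \emph{An injective functor is a tensor functor}
(Proposition~\ref{prp:inj}). The underlying idea, that injective functors are
right exact, is the classical one, and so is the way in which pure injectives
are then matched with injectives. This idea is also the core of ($**$), and the
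two steps of our proof have counterparts in \cite[Prop.~4.2 and Lem.~4.6]{Gar}.
Here both steps are read off from the Yoneda Lemma, with no need for coherent
objects.
\end{itemize}
Thus none of the steps listed in ($*$) is required, and neither is Theorem~A.
Finite presentability of $I$ plays no part in the two statements, and
Theorem~\ref{thm:D} holds without it for a suitable $\A$. We do not treat
modules over ringoids, for which we refer to \cite{Gar}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $\V$ is an abelian cosmos. A subscript $0$ indicates an underlying
ordinary category or functor, and ``small'' means small up to equivalence.

\begin{pg}\label{enriched}
\textbf{Enriched functors (\cite[Chaps.~1--3]{Kelly}).}
Let $\K$ be a small $\V$-category. Limits, colimits, and tensors $V\otimes F$ of
$\V$-functors $\K\to\V$ are computed objectwise. So $[\K,\V]_0$ is abelian, and
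it is Grothendieck whenever $\V_0$ is \cite[Thm.~4.2]{AG}. We write $\Hom$ for
its morphism groups. The Yoneda Lemma gives a $\V$-natural isomorphism
\begin{equation}\label{eq:Yoneda}
  [\K,\V](V\otimes\K(K,-),F)\,\cong\,[V,F(K)]\;.
\end{equation}
In particular, $\Hom(V\otimes\K(K,-),F)\cong\V_0(V,F(K))$. Here
$x\colon V\to F(K)$ corresponds to $x\otimes\K(K,-)$ followed by the action
$F(K)\otimes\K(K,-)\to F$.

The colimit $G\star F$ of $F\colon\K\to\V$ weighted by $G\colon\K^\op\to\V$ is
the coend of $G\otimes F$, so there is an exact sequence
\begin{equation}\label{eq:coend}
  \textstyle
  \bigoplus_{K,L}G(L)\otimes\K(K,L)\otimes F(K)\longrightarrow
  \bigoplus_{K}G(K)\otimes F(K)\longrightarrow G\star F\longrightarrow 0\;.
\end{equation}
The functor $\star$ preserves colimits in each variable, and there are natural
isomorphisms
\begin{equation}\label{eq:coYoneda}
  G\star(V\otimes\K(K,-))\cong V\otimes G(K)
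  \quad\text{and}\quad
  (V\otimes\K(-,K))\star F\cong V\otimes F(K)\;.
\end{equation}
\end{pg}

\begin{pg}\label{Groth}
\textbf{Generators and presentability (\cite{AR}).}
A Grothendieck category is well-powered and has an injective cogenerator, hence
enough injectives. It is locally presentable \cite[Prop.~3.10]{Beke}, so each of
its objects is $\lambda$-presentable for all large regular cardinals $\lambda$.
The $\lambda$-presentable objects are closed under $\lambda$-small colimits and
direct summands \cite[Prop.~1.16]{AR}.

Let $\cS$ be a generating set in such a category. A sequence $X\to Y\to Z$ is
exact if all the functors represented by objects $S\in\cS$ make it exact.
Indeed, the composite is then zero, and every morphism $S\to\Ker(Y\to Z)$ lifts
to $X$. In particular, these functors jointly reflect isomorphisms, that is,
$\cS$ is a strong generator. Hence, if the objects in $\cS$ are
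$\lambda$-presentable, the category is locally $\lambda$-presentable
\cite[Thm.~1.20]{AR}.
\end{pg}

\begin{pg}\label{bases}
\textbf{Locally presentable bases (\cite{BQR}).}
One calls $\V$ a \emph{locally $\lambda$-presentable base} if $\V_0$ is locally
$\lambda$-presentable and $\Pres$ contains $I$ and is closed under $\otimes$. A
weight $G\colon\K^\op\to\V$ is \emph{$\lambda$-small} if $\K$ has fewer than
$\lambda$ objects and all $\K(K,L)$ and $G(K)$ lie in $\Pres$. A $\V$-functor is
\emph{$\lambda$-cocontinuous} if it preserves colimits with $\lambda$-small
weights.
\end{pg}

\begin{pg}\label{dualizable}
\textbf{Dualizable objects (\cite[III\S1]{LMS}).}
Set $P^*=[P,I]$. The object $P$ is \emph{dualizable} if the canonical
$\V$-natural transformation $P^*\otimes-\to[P,-]$ is invertible. In that case
also $P\otimes-\cong[P^*,-]$, so $P\otimes-$ is exact. The dualizable objects
include $I$ and are closed under finite direct sums and direct summands.
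\end{pg}

\section{Purity and pure injective envelopes}
\label{sec:purity}

Both of our exact structures come from the next lemma,
cf.~\cite[Prop.~3.2]{HO}. For the axioms of an exact category, see
\cite[Dfn.~2.1]{Buhler}.

\begin{lem}\label{lem:exact}
Let $\mathfrak{T}$ be a class of right exact additive functors from an abelian
category $\mathcal{C}$ to $\V_0$. Call a morphism $f$ in $\mathcal{C}$ pure if
$f$ and all $T(f)$ with $T\in\mathfrak{T}$ are monic.
\begin{enumerate}
\item[(a)] If $gf$ is pure, then so is $f$.
\item[(b)] The short exact sequences whose first morphism is pure form an exact
structure.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear. Isomorphisms, morphisms $0\to X$, and composites of pure
morphisms are pure. So are pushouts of pure morphisms, since each $T$ preserves
pushouts and pushouts of monomorphisms are monic. A pullback of an admissible
epic has the same kernel, so it is admissible by (a). To see that admissible
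epics compose, let $K\subseteq L\subseteq Y$ be such that $K\to Y$ and
$L/K\to Y/K$ are pure. The exact sequence $TK\to TL\to T(L/K)\to0$ maps to the
exact sequence $0\to TK\to TY\to T(Y/K)$, and the two outer maps are monic. By
the Snake Lemma $TL\to TY$ is monic, so $L\to Y$ is pure.
\end{proof}

\begin{dfn}[\cite{Fox,HO}]\label{dfn:pure}
The functors $-\otimes V$ with $V\in\V$ define the \emph{geometrically pure}
morphisms in $\V_0$, from now on just called \emph{pure}, and the exact
structure $\E_\otimes$. An object $J$ is \emph{pure injective} if $\V_0(f,J)$ is
surjective for every pure $f$; these objects form the category $\PureInj$. A
\emph{pure injective envelope} of $X$ is a morphism $v\colon X\to M$ with $M$
pure injective, such that every morphism from $X$ to a pure injective object
factors through $v$, and every $h\colon M\to M$ with $hv=v$ is invertible.

The functors $G\star-$ with $G\in[\K^\op,\V]$ define the \emph{$\star$-pure}
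morphisms in $[\K,\V]_0$ and the exact structure $\E_\star$. A $\V$-functor $H$
is \emph{absolutely pure} if every monomorphism $H\to F$ is $\star$-pure. The
symbols $\AbsPure$ and $\Inj$ denote the full subcategories of absolutely pure
and of injective objects.
\end{dfn}

\begin{thm}\label{thm:A}
Let $X$ be an object in $\V$.
\begin{enumerate}
\item[(a)] If $\V_0$ has an injective cogenerator $E$, then there is a pure
morphism $u\colon X\to J$ with $J$ pure injective.
\item[(b)] If $\V_0$ is Grothendieck, then $X$ has a pure injective envelope.
\end{enumerate}
\end{thm}

\begin{proof}
(a): Set $V^+=[V,E]$. For any morphism $f$, the map
$\V_0(f,V^+)\cong\V_0(f\otimes V,E)$ is surjective if and only if $f\otimes V$
is monic. In particular, each $V^+$ is pure injective. Let $u\colon X\to X^{++}$
correspond to the identity of $X^+$ under the natural bijection
$\V_0(V,X^+)\cong\V_0(X,V^+)$. By naturality this bijection is $g\mapsto g^+u$.
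So $\V_0(u,V^+)$ is surjective for all $V$, and $u$ is pure.

(b): Take $u\colon X\to J$ as in (a). Directed colimits are exact and commute
with $\otimes$, so a directed system of pure morphisms $X\to Y_i$ has a pure
colimit $X\to\colim Y_i$. By Zorn's Lemma there is thus a subobject
$K\subseteq J$ which is maximal such that the composite
\begin{equation*}
  v\colon X\longrightarrow J\longrightarrow M:=J/K
\end{equation*}
is pure. It has two properties:
\begin{enumerate}
\item For every pure $f\colon X\to Y$ there is a morphism $g\colon Y\to M$,
factoring through $J$, with $gf=v$. This holds as $J$ is pure injective.
\item Every $h\colon M\to M$ with $hv=v$ is monic. Indeed, $X\to M/\Ker h$ is
pure by Lemma~\ref{lem:exact}(a), so $\Ker h=0$ by maximality of $K$.
\end{enumerate}

Suppose that some $h$ as in (2) is not epic. Let $\kappa$ be a cardinal larger
than the number of subobjects of $M$. We define recursively a direct system
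$h_{\beta\alpha}\colon M_\alpha\to M_\beta$, indexed by the ordinals
$\alpha\leqslant\beta\leqslant\kappa$, with $M_\alpha=M$ and
$h_{\beta\alpha}v=v$. At a successor, set
$h_{\beta+1,\alpha}=hh_{\beta\alpha}$ for $\alpha\leqslant\beta$. At a limit
ordinal $\beta$, apply (1) to the pure morphism
$X\to\colim_{\alpha<\beta}M_\alpha$, and let the $h_{\beta\alpha}$ be the
components of the resulting morphism to $M$. All $h_{\kappa\alpha}$ are monic by
(2), and $h_{\kappa\alpha}=h_{\kappa,\alpha+1}h$ for $\alpha<\kappa$. Hence
their images form a strictly increasing chain of subobjects of $M$, contrary to
the choice of $\kappa$.

So every $h$ with $hv=v$ is invertible. In particular, (1) with $f=v$ yields an
automorphism of $M$ that factors through $J$. Thus $M$ is a direct summand of
$J$ and hence pure injective. As $v$ is pure, it is an envelope.
\end{proof}

\section{The tensor embedding and its right adjoint}
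\label{sec:adjoint}

We recognize tensor functors by means of a counit, and use this to prove two
closure properties and Theorem~B.

\begin{stp}\label{stp:A}
From now on, $\A$ is a small full $\V$-subcategory of $\V$ with $I\in\A$.
\end{stp}

\begin{pg}\label{counit}
\textbf{The counit.}
As $\Theta(X)\cong X\otimes\A(I,-)$, the isomorphism \eqref{eq:Yoneda} says that
$\Theta$ is left $\V$-adjoint to evaluation at $I$. The unit is the isomorphism
$X\cong X\otimes I$, so $\Theta$ is fully faithful. The counit
\begin{equation*}
  \theta_F\colon\Theta(F(I))\longrightarrow F
\end{equation*}
is given at $A\in\A$ by the action
$F(I)\otimes A\cong F(I)\otimes\A(I,A)\to F(A)$. It is always invertible at $I$.
As for any fully faithful left adjoint, $\theta_F$ is invertible if and only if
$F$ lies in the essential image, that is, $F$ is a tensor functor.

From \eqref{eq:coYoneda} we get natural isomorphisms
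\begin{equation}\label{eq:star}
  G\star\Theta(X)\cong X\otimes G(I)
  \qquad\text{and}\qquad
  (V\otimes\A(-,I))\star F\cong V\otimes F(I)\;.
\end{equation}
By the first, $\Theta(f)$ is $\star$-pure whenever $f$ is pure. By the second,
the component $\varphi_I$ is pure whenever $\varphi$ is $\star$-pure.
\end{pg}

\begin{prp}\label{prp:closure}
Let $0\to F'\xrightarrow{\varphi}F\to F''\to0$ be exact in $[\A,\V]_0$.
\begin{enumerate}
\item[(a)] If $F'$ and $F''$ are tensor functors, then so is $F$.
\item[(b)] If $F$ is a tensor functor and $\varphi$ is $\star$-pure, then $F'$
is a tensor functor.
\end{enumerate}
\end{prp}

\begin{proof}
There is a commutative diagram with exact rows,
\begin{equation*}
  \xymatrix{
    & \Theta(F'(I)) \ar[r]^-{\Theta(\varphi_I)} \ar[d]^-{\theta_{F'}}
    & \Theta(F(I)) \ar[r] \ar[d]^-{\theta_{F}}
    & \Theta(F''(I)) \ar[r] \ar[d]^-{\theta_{F''}} & 0 \\
    0 \ar[r] & F' \ar[r]^-{\varphi} & F \ar[r] & F'' \ar[r] & 0
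  }
\end{equation*}
and (a) follows from the Snake Lemma.

(b): By \ref{counit} the morphism $\varphi_I$ is pure, so $\Theta(\varphi_I)$ is
monic. As $\theta_F$ is invertible, $\theta_{F'}$ is monic. Its cokernel $C$
satisfies $C(I)=0$, and we must show that $C(A)=0$ for every $A\in\A$. By the
Yoneda Lemma for $\A^\op$, the isomorphism $A\cong\A(I,A)$ determines a morphism
of weights which is invertible at $I$. Let $G$ be its cokernel:
\begin{equation*}
  A\otimes\A(-,I)\longrightarrow\A(-,A)\longrightarrow G\longrightarrow0\;.
\end{equation*}
Since $G(I)=0$ and $F$ is a tensor functor, \eqref{eq:star} gives $G\star F=0$.
As $\varphi$ is $\star$-pure, $G\star F'$ vanishes too, and hence so does its
quotient $G\star C$. Applying $-\star C$ to the displayed sequence, we get from
\eqref{eq:coYoneda} an exact sequence
\begin{equation*}
  A\otimes C(I)\longrightarrow C(A)\longrightarrow G\star C
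\end{equation*}
whose outer terms are zero. Thus $C(A)=0$.
\end{proof}

By part (a), the additive subcategory $\EssIm\Theta$ is closed under extensions.
It therefore inherits from $[\A,\V]_0$ both $\E_\star$ and the abelian exact
structure $\E_{\mathrm{ab}}$; see \cite[Lem.~10.20]{Buhler}. We keep the same
symbols for the inherited structures.

\begin{thm}\label{thm:B}
The $\V$-functor $\Theta$ is cocontinuous and fully faithful. It gives an
equivalence of $\V$-categories $\V\simeq\EssIm\Theta$ and an equivalence of
exact categories $(\V_0,\E_\otimes)\simeq(\EssIm\Theta,\E_\star)$.
\end{thm}

\begin{proof}
Weighted colimits in $[\A,\V]$ are objectwise and each $-\otimes A$ preserves
weighted colimits, so $\Theta$ is cocontinuous (this does not require
$I\in\A$). By \ref{counit} it is fully faithful, and evaluation at $I$ is a
quasi-inverse on $\EssIm\Theta$. Both functors preserve cokernels, and by
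\ref{counit} they match pure morphisms with $\star$-pure morphisms. Hence both
are exact.
\end{proof}

\section{The case of a Grothendieck cosmos}
\label{sec:Groth}

When $\A$ is large enough, $\E_\star$ may be replaced by $\E_{\mathrm{ab}}$ in
Theorem~\ref{thm:B}. We show this first and then prove Theorem~C.

\begin{stp}
In this section and the next, $\V_0$ is a Grothendieck category.
\end{stp}

\begin{lem}\label{lem:detect}
Assume that every object in $\V_0$ is a directed colimit of objects from $\A$.
Then every monomorphism $\Theta(X)\to\Theta(Y)$ is $\Theta(f)$ for a pure
morphism $f$, and hence it is $\star$-pure. In particular,
$\E_\star=\E_{\mathrm{ab}}$ on $\EssIm\Theta$.
\end{lem}

\begin{proof}
As $\Theta$ is full, the monomorphism has the form $\Theta(f)$, and
$f\otimes A$ is monic for all $A\in\A$. Each $f\otimes V$ is a directed colimit
of such morphisms and is therefore monic. So $f$ is pure, and $\Theta(f)$ is
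$\star$-pure by \ref{counit}.
\end{proof}

\begin{prp}\label{prp:base}
Let $\cS$ be a generating set in $\V_0$ with $I\in\cS$. There are regular
cardinals $\lambda$ such that $S\otimes S'$ is $\lambda$-presentable for all
$S,S'\in\cS$, and for each of them $\V$ is a locally $\lambda$-presentable base.
\end{prp}

\begin{proof}
Such cardinals exist by \ref{Groth}. Taking $S'=I$ shows that the objects in
$\cS$, including $I$, are $\lambda$-presentable. So $\V_0$ is locally
$\lambda$-presentable.

Call $B$ \emph{good} if $S\otimes B\in\Pres$ for all $S\in\cS$. For such $B$,
both $\V_0(S,-)$ and $\V_0(S,[B,-])$ preserve $\lambda$-directed colimits. As
the functors $\V_0(S,-)$ jointly reflect isomorphisms, $[B,-]$ preserves them
too. Since $\V_0(A\otimes B,-)\cong\V_0(A,[B,-])$, we conclude that
$A\otimes B\in\Pres$ whenever $A\in\Pres$ and $B$ is good. The objects in $\cS$
are good, so this conclusion shows that every object in $\Pres$ is good. Applied
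once more, it shows that $\Pres$ is closed under $\otimes$.
\end{proof}

\begin{thm}\label{thm:C}
Let $\V$ be a locally $\lambda$-presentable base and take $\A=\Pres$. Then
$\EssIm\Theta$ is the category $\Cocont$ of $\lambda$-cocontinuous
$\V$-functors. Thus $\Theta$ is a $\V$-equivalence onto this category, and it
gives an equivalence of exact categories
$(\V_0,\E_\otimes)\simeq(\Cocont,\E_{\mathrm{ab}})$.
\end{thm}

\begin{proof}
By \eqref{eq:coend} and \ref{Groth}, the subcategory $\A$ is closed in $\V$
under colimits with $\lambda$-small weights. The left $\V$-adjoint $X\otimes-$
preserves these, so tensor functors are $\lambda$-cocontinuous.

Conversely, each $A\in\A$ is the tensor $A\otimes I$. This is the colimit of $I$
weighted by $A$ over the unit $\V$-category, and that weight is $\lambda$-small.
For a $\V$-functor $F$, the comparison morphism $A\otimes F(I)\to F(A)$ of this
colimit is the action of $A\cong\A(I,A)$ on $F(I)$. Up to symmetry it is
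therefore the component of $\theta_F$ at $A$. So if $F$ is
$\lambda$-cocontinuous, then $\theta_F$ is invertible.

The remaining assertions follow from Theorem~\ref{thm:B} and
Lemma~\ref{lem:detect}.
\end{proof}

\section{The case of dualizable generators}
\label{sec:dual}

We now prove a version of Theorem~D that makes no assumption on the unit object.
Theorem~D itself is the combination of Theorem~\ref{thm:D} and
Lemma~\ref{lem:colim}(b).

\begin{stp}\label{stp:dual}
Let the Grothendieck category $\V_0$ be generated by a set $\cP$ of dualizable
objects. Enlarging $\cP$, we assume that it contains $0$ and $I$ and is closed
under finite direct sums. Let $\A$ consist of all direct summands of cokernels
of morphisms $P_1\to P_0$ with $P_0,P_1\in\cP$. It is small and contains $\cP$.
\end{stp}

\begin{lem}\label{lem:colim}
Under Setup~\ref{stp:dual} one has:
\begin{enumerate}
\item[(a)] Every object in $\V_0$ is a directed colimit of objects from $\A$.
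\item[(b)] If $I$ is finitely presentable, then $\V$ is a locally finitely
presentable base and $\A=\fp$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): Write the given object as $U/K$, where $U$ is a direct sum of objects from
$\cP$. Consider the pairs $(P,L)$ in which $P$ is a finite subsum of $U$ and
$L\subseteq K\cap P$ is the image of a morphism from an object in $\cP$. They
form a directed set under inclusion, and each $P/L$ lies in $\A$. The union of
the subobjects $P$ is $U$. As directed colimits are exact, $K$ is the union of
the subobjects $K\cap P$, and as $\cP$ generates, it is the union of the
subobjects $L$. Hence $U/K\cong\colim P/L$.

(b): For $P,Q\in\cP$ the functor
$\V_0(P\otimes Q,-)\cong\V_0(I,P^*\otimes Q^*\otimes-)$ preserves directed
colimits, so Proposition~\ref{prp:base} applies with $\lambda=\aleph_0$. Taking
$Q=I$ gives $\cP\subseteq\fp$ and thus $\A\subseteq\fp$. Conversely, by (a) the
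identity of a finitely presentable object factors through an object in $\A$, and
$\A$ is closed under direct summands.
\end{proof}

\begin{prp}\label{prp:inj}
Every injective object $H$ in $[\A,\V]_0$ is a tensor functor.
\end{prp}

\begin{proof}
We show that $\theta=\theta_H$ is invertible. For $P,Q\in\cP$ one has
$Q\otimes\A(P,-)\cong\Theta(Q\otimes P^*)$ by \ref{dualizable}. So
\eqref{eq:Yoneda} identifies the maps
\begin{equation*}
  \V_0(Q,\theta_P)\,\cong\,\Hom(Q\otimes\A(P,-),\theta)
  \,\cong\,\V_0(Q\otimes P^*,\theta_I)\;.
\end{equation*}
The last of these is bijective and $\cP$ generates, so $\theta_P$ is invertible.

Next let $P_1\to P_0\to A\to0$ be exact with $P_0,P_1\in\cP$. For $Q\in\cP$ the
sequence
\begin{equation*}
  0\longrightarrow Q\otimes\A(A,-)\longrightarrow Q\otimes\A(P_0,-)
  \longrightarrow Q\otimes\A(P_1,-)
\end{equation*}
is exact, because each $[-,B]$ takes cokernels to kernels and $Q\otimes-$ is
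exact. By \eqref{eq:Yoneda}, the exact functor $\Hom(-,H)$ turns it into the
exact sequence
\begin{equation*}
  \V_0(Q,H(P_1))\longrightarrow\V_0(Q,H(P_0))\longrightarrow
  \V_0(Q,H(A))\longrightarrow0\;.
\end{equation*}
Hence $H(P_1)\to H(P_0)\to H(A)\to0$ is exact by \ref{Groth}. The same is true
with $H(I)\otimes-$ in place of $H$. As $\theta_{P_1}$ and $\theta_{P_0}$ are
invertible, so is $\theta_A$. Finally, if $A'$ is a direct summand of $A$, then
$\theta_{A'}$ is a retract of $\theta_A$ and hence invertible.
\end{proof}

\begin{thm}\label{thm:D}
Under Setup~\ref{stp:dual}, let $H\colon\A\to\V$ be a $\V$-functor.
\begin{enumerate}
\item[(a)] $H$ is absolutely pure if and only if it is a tensor functor.
\item[(b)] $H$ is injective if and only if $H\cong\Theta(X)$ for a pure
injective object $X$.
\end{enumerate}
Consequently, $\Theta$ gives an equivalence of exact categories
\begin{equation*}
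  (\V_0,\E_\otimes)\,\simeq\,(\AbsPure([\A,\V]_0),\E_{\mathrm{ab}})\;,
\end{equation*}
which restricts to an equivalence $\PureInj\simeq\Inj([\A,\V]_0)$ of split exact
categories.
\end{thm}

\begin{proof}
The Grothendieck category $[\A,\V]_0$ has enough injectives. So by
Proposition~\ref{prp:inj}, every $F$ admits a monomorphism
$\iota_F\colon F\to\Theta(Y)$ with $\Theta(Y)$ injective. Note also that
Lemma~\ref{lem:detect} applies, by Lemma~\ref{lem:colim}(a).

(a): If $H$ is absolutely pure, then $\iota_H$ is $\star$-pure, so $H$ is a
tensor functor by Proposition~\ref{prp:closure}(b). Conversely, let $H$ be a
tensor functor and $\varphi\colon H\to F$ a monomorphism. Then $\iota_F\varphi$
is $\star$-pure by Lemma~\ref{lem:detect}, and hence so is $\varphi$ by
Lemma~\ref{lem:exact}(a).

(b): If $H$ is injective, then $H\cong\Theta(X)$ for some $X$ by
Proposition~\ref{prp:inj}. For every pure $f$ the morphism $\Theta(f)$ is monic,
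so $\V_0(f,X)\cong\Hom(\Theta(f),H)$ is surjective. Thus $X$ is pure injective.
Conversely, let $X$ be pure injective. By Lemma~\ref{lem:detect} one has
$\iota_{\Theta(X)}=\Theta(f)$ for a pure morphism $f\colon X\to Y$, which must
split. So $\Theta(X)$ is a direct summand of the injective object $\Theta(Y)$.

The first equivalence now follows from (a), Theorem~\ref{thm:B}, and
Lemma~\ref{lem:detect}. By (b) it restricts to the second, which is additive and
therefore preserves and reflects split exact sequences.
\end{proof}

We close with a cosmos that is covered by Theorem~\ref{thm:D} but not by
Theorem~D.

\begin{exa}
Let $\V$ be the category of sheaves of abelian groups on the space
$\mathbb{Q}\subset\mathbb{R}$. The sets $U$ that are both open and closed form a
basis, so the corresponding extensions by zero $\mathbb{Z}_U$ generate $\V_0$.
They are direct summands of the unit $I$ and hence dualizable. However, $I$ is
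the directed union of its proper subobjects $\mathbb{Z}_U$ with $U$ bounded, so
it is not finitely presentable.
\end{exa}

\end{document}
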